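\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\A{{\mathcal A}}
\def\K{{\mathcal K}}
\def\Toe{{\mathcal T}}
\def\m{{\mathfrak m}}
\def\sr{_{\scriptscriptstyle\R}}
\def\crt{^{\scriptscriptstyle CRT}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Real Kirchberg algebras and finite graphs]{Which Real Kirchberg Algebras Come from Finite Higher-Rank Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L80, 46L35}

\begin{abstract}
If a real Kirchberg algebra $A$ is stably isomorphic to the algebra of a finite higher-rank graph with involution, then its two complex $K$-groups are finitely generated and have equal rank. We prove the converse, with only finitely many exceptional stable isomorphism classes for each order of the torsion subgroup of $KO_*(A)$. Graphs of one fixed rank suffice. In the unital case they realize $M_2(A)$ up to isomorphism, and they realize $A$ itself when $\eta[1_A]=0$. Exceptions do occur: no exotic Cuntz algebra $\E_n$ is the algebra of a higher-rank graph with involution, in any rank, even if all finitely aligned graphs are allowed. This answers a question of Boersema, Browne and Gillaspy.
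\end{abstract}

\maketitle

\section{Introduction}

Kirchberg algebras in the UCT class are determined by their $K$-theory, but classification does not describe them by generators and relations. For complex algebras, such descriptions have come from graphs and their relatives \cite{spielberg,rss,cfh}. Among these models the finite higher-rank graphs of Kumjian and Pask \cite{kp} are especially concrete, since their algebras are presented by finitely many partial isometries and finitely many relations.

Real Kirchberg algebras are classified by united $K$-theory \cite{brs}, whose range was found in \cite{range}. Their combinatorial models are the algebras $C^*\sr(\Lambda,\gamma)$ of higher-rank graphs with involution \cite{mjm,bg}. Boersema, Browne and Gillaspy \cite{bbg} obtained the stabilization of each exotic Cuntz algebra $\E_n$ from an infinite graph of rank $3$. They asked whether $\E_n$ itself comes from a graph of some rank, and they asked for a $K$-theoretic characterization of the real Kirchberg algebras that do.

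This paper settles the first question and gives an asymptotic answer to the second for unital algebras, which correspond to finite graphs. The answer to the first is no (Theorem \ref{thm:exotic}). In fact $\E_n$ is not even stably isomorphic to the algebra of a finitely aligned $k$-graph with involution that has finitely many vertices. So the infinite vertex set in \cite{bbg} cannot be avoided.

Our main result (Theorem \ref{thm:main}) shows that this behavior is exceptional. The algebra $A$ of a finite higher-rank graph with involution satisfies
\begin{equation}\label{eq:condition}
KU_0(A)\text{ and }KU_1(A)\text{ are finitely generated of equal rank.}
\end{equation}
Fix a bound on the order of the torsion subgroup of $KO_*(A)$. We prove that, outside finitely many stable isomorphism classes, every unital real Kirchberg algebra satisfying \eqref{eq:condition} has
\[ M_2(A)\cong C^*\sr(\Lambda,\gamma) \]
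for a finite $k$-graph with involution, where $k$ is an absolute constant. The matrices are unnecessary when $\eta[1_A]=0$. Thus, once the $K$-groups have large enough rank, neither their torsion nor the operations of united $K$-theory give any obstruction up to stable isomorphism. Earlier work on finite graphs with involution analyzed rank one \cite{mjm} and computed families of examples of small rank \cite{bg,bv}.

The construction has three steps. We first represent the desired $K$-theory, up to copies of $\C$ and $S\C$, by a finite complex of bounded dimension with an involution that is free off the base point. This refines the realization results of Bousfield \cite{bousfield} and Boersema \cite{range}, and it is carried out in the Appendix. Next we convert a triangulation of that complex into a convex subgraph of a product of directed graphs (Proposition \ref{prop:complex}). Finiteness of the subgraph creates extra $K$-theory, but freeness of the involution forces the extra part to consist again of copies of $\C$ and $S\C$. Finally we replace the subgraph by a strongly connected finite graph of the same rank and the same $KK$-type (Proposition \ref{prop:connect}).

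Three problems are left open. We do not list the exceptional classes, we do not find the least admissible $k$, and we do not know whether $M_2(A)$ can be replaced by $A$ when $\eta[1_A]\neq0$.

\section{Preliminaries}

\subsection{Higher-rank graphs}\label{sec:graphs}

We use the notation of \cite{kp} for $k$-graphs, $k\geq1$. We call $\Lambda$ \emph{finite} if it is row-finite and source-free and $\Lambda^0$ is finite. In Section \ref{sec:nonexistence} we allow the larger class of finitely aligned graphs \cite{rsy04}. In either setting $C^*(\Lambda)$ is unital exactly when $\Lambda^0$ is finite. We write $p_v=s_v$ for the vertex projections, and $V(\Lambda)\subseteq K_0(C^*(\Lambda))$ for the subgroup that their classes generate.

An \emph{involution} is a degree-preserving functor $\gamma\colon\Lambda\to\Lambda$ with $\gamma^2=\mathrm{id}$. It induces a conjugate-linear $*$-automorphism $s_\lambda\mapsto s_{\gamma(\lambda)}$ of $C^*(\Lambda)$, whose fixed-point algebra is $C^*\sr(\Lambda,\gamma)$.

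Write $v\leq w$ if $v\Lambda w\neq\emptyset$, so that the hereditary sets are the upward closed sets. A set $D\subseteq\Lambda^0$ is \emph{convex} if $u\leq v\leq w$ and $u,w\in D$ imply $v\in D$. In that case the upward closure $U$ of $D$ and the set $U'=U\setminus D$ are hereditary, and the paths with both ends in $D$ form a $k$-graph $\Lambda_D$. Suppose that $\Lambda$ is finite and has a loop of each color at each vertex. Then $\Lambda_D$ is finite, all hereditary sets are saturated, and $C^*(\Lambda_D)$ is a full corner of the subquotient $I_U/I_{U'}$ of $C^*(\Lambda)$ \cite[Theorem 5.2]{rsy03}.

A \emph{real Kirchberg algebra} will mean a separable real $C^*$-algebra whose complexification is simple, purely infinite, nuclear and in the UCT class. Let $\Lambda$ be finite and strongly connected, with an aperiodic infinite path and a loop with an entrance. Then $C^*\sr(\Lambda,\gamma)$ is a real Kirchberg algebra, by \cite[Proposition 4.8 and Theorem 5.5]{kp} and \cite[Proposition 8.8]{sims}.

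\subsection{$\mathcal{CRT}$ $K$-theory}

The united $K$-theory $K\crt(A)$ consists of $KO_*(A)$, $KU_*(A)=KO_*(\C\otimes A)$ and $KT_*(A)=KO_*(T\otimes A)$, together with their natural operations \cite{kunneth}. Here $T=\{f\in C(\TT):f(-z)=\overline{f(z)}\}$. We have $cr=1+\psi$, $rc=2$, $2\eta=\eta^3=0$ and $\psi\beta=-\beta\psi$, and there are exact sequences
\begin{gather}
KO_{j-1}\xrightarrow{\eta}KO_j\xrightarrow{c}KU_j\xrightarrow{r\beta^{-1}}KO_{j-2}\xrightarrow{\eta}KO_{j-1},\label{eq:LES}\\
KO_{j-2}\xrightarrow{\eta^2}KO_j\longrightarrow KT_j\longrightarrow KO_{j-3}.\label{eq:LEST}
\end{gather}

We work in the triangulated category of real $KK$-theory \cite{mn06}, and $\sim$ denotes $KK$-equivalence. Let $\F$ be the class of separable real $C^*$-algebras $A$ for which $\C\otimes A$ is in the UCT class and $KU_*(A)$ is finitely generated. Since $\eta$ is nilpotent, all the groups in $K\crt(A)$ are then finitely generated. Put
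\[ \chi(A)=\rank KU_0(A)-\rank KU_1(A), \]
and let $\tau(A)$ be the order of the torsion subgroup of $\bigoplus_{j=0}^7KO_j(A)$. We use the following known facts about algebras in $\F$.
\begin{enumerate}
\item[(K1)] Isomorphisms of $K\crt$ are induced by $KK$-equivalences. A $KK$-class that is invertible on $KU_*$ is a $KK$-equivalence \cite{uct}.
\item[(K2)] If $KU_*(A)$ is torsion-free, then $A$ is $KK$-equivalent to a finite sum of suspensions of $\R$, $\C$ and $T$. This is \cite[Theorem 3.2]{bousfield} combined with (K1).
\item[(K3)] There are natural isomorphisms $KK(\C,A)\cong KU_0(A)$ and, for a complex algebra $B$, $KK(A,B)\cong KK^{\C}(\C\otimes A,B)$ \cite{uct}.
\item[(K4)] Real Kirchberg algebras are classified up to stable isomorphism by $K\crt$. Unital ones are classified up to isomorphism by $K\crt$ and the class of the unit \cite[Theorem 10.2]{brs}.
\end{enumerate}

Call an algebra \emph{negligible} if it is $KK$-equivalent to a finite sum of copies of $\C$ and $S\C$. An example is the complex algebra $C(\TT)\sim\C\oplus S\C$, regarded as a real algebra. We view $KU_j(A)$ as a $\Z[C_2]$-module through $\psi$.

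\begin{lemma}\label{lem:negligible}
\begin{enumerate}
\item If $A\in\F$ and $KU_0(A)$ and $KU_1(A)$ are free $\Z[C_2]$-modules, then $A$ is negligible.
\item For each $\tau$ there is a finite subset of $\F$ such that every $A\in\F$ with $\tau(A)\leq\tau$ is $KK$-equivalent to the sum of one of its members and a negligible algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
By (K3), an element $x\in KU_i(A)$ determines a class $S^{-i}\C\to A$ that sends the generator of $KU_i(S^{-i}\C)\cong\Z[C_2]$ to $x$. Applying this to bases and using (K1) proves (1).

For (2), let $L_j$ be $KU_j(A)$ modulo torsion. Suppose that $L_i$ has a summand $\Z[C_2]$. Choose $x\in KU_i(A)$ and $\phi\colon KU_i(A)\to\Z$ with $\phi(x)=1$ and $\phi(\psi x)=0$. By (K3) and the complex UCT they give classes $S^{-i}\C\to A\to S^{-i}\C$ whose composite is invertible on $KU_*$. So $S^{-i}\C$ splits off $A$. After finitely many such steps we may assume that no $L_i$ has a free summand. The classification of $\Z[C_2]$-lattices \cite{cr} then shows that $L_i$ is a sum of $a_i$ trivial modules and $b_i$ sign modules.

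By \eqref{eq:LES} and \eqref{eq:LEST}, the torsion subgroups of $KU_j$ and $KT_j$ have order at most $\tau^2$. The group $KU_j^\psi/cKO_j$ is killed by $2$ and embeds in $KO_{j-2}$. The group $cKO_j/(1+\psi)KU_j$ is a quotient of $KO_j/rKU_j\cong\eta KO_j$. Hence the Tate group $\widehat H^0(C_2;KU_j)$ has order at most $\tau^2$, and $\widehat H^0(C_2;L_j)$ has order at most $\tau^4$. Taking $j=i$ and $j=i+2$ gives $2^{a_i},2^{b_i}\leq\tau^4$. Thus all the groups in $K\crt(A)$ have bounded rank and bounded torsion.

Let $P=\bigoplus_{j=0}^7S^j(\R\oplus\C\oplus T)$. Its united $K$-theory is the sum of the monogenic free $\mathcal{CRT}$-modules, so $K\crt(A)$ is determined by the module $KK(P,A)$ over the ring $KK(P,P)$. This ring is finitely generated as an abelian group. After tensoring with $\Q$ it is a product of matrix algebras, because $P$ is rationally a sum of suspensions of $\R$. By the Jordan--Zassenhaus theorem \cite{cr}, it has finitely many finitely generated torsion-free modules of bounded rank. It also has finitely many modules of bounded order, and the $\mathrm{Ext}^1$ groups from the former to the latter are finite. So there are finitely many possibilities for $K\crt(A)$, and (K1) completes the proof.
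\end{proof}

\subsection{$K$-theory for higher-rank graphs}

Let $(\Lambda,\gamma)$ be a finitely aligned $k$-graph with involution, with $\Lambda^0$ finite, and let $A=C^*\sr(\Lambda,\gamma)$. The conjugation of $C^*(\Lambda)$ extends to the crossed product by the gauge action so as to fix the spectral projections $P_n\in C^*(\TT^k)$, $n\in\Z^k$. Let $A_0$ be the resulting real form. Let $A_j=A_0\rtimes\Z^j$ be the crossed product by the first $j$ generators of the dual action. Takai duality gives $A_k\cong A\otimes\K\sr$.

The dual action makes the $K$-groups of each $A_j$ into modules over the ring $R=\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$. The elements $x_i=1-t_i$ act as zero when $j=k$. For $K=KO$ or $KU$, the Pimsner--Voiculescu sequence gives exact sequences of $R$-modules
\begin{equation}\label{eq:PV}
0\to K_q(A_{j-1})/x_jK_q(A_{j-1})\to K_q(A_j)\to\ker\bigl(x_j|_{K_{q-1}(A_{j-1})}\bigr)\to0 ,
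\end{equation}
which are natural for gauge-equivariant homomorphisms. There is also Kasparov's spectral sequence \cite{kasparov} (see \cite[Section 3]{bg})
\begin{equation}\label{eq:SS}
E^2_{p,q}=H_p(\Z^k;KO_q(A_0))\Longrightarrow KO_{p+q}(A).
\end{equation}

When $\Lambda$ is finite, $KU_1(A_0)=0$ and $KU_0(A_0)$ is the module
\[ N(\Lambda)=R\otimes_{\Z[t_1,\dots,t_k]}\Z\Lambda^0,\qquad\text{where } t_iv=\sum_{e\in v\Lambda^{e_i}}s(e); \]
see \cite{evans}.

\begin{proposition}\label{prop:necessary}
If $\Lambda$ is finite, then $A=C^*\sr(\Lambda,\gamma)$ lies in $\F$ and $\chi(A)=0$.
\end{proposition}

\begin{proof}
The UCT is \cite[Theorem 5.5]{kp}. By \eqref{eq:PV} and induction, each $KU_q(A_j)$ is finitely generated over the Noetherian ring $R$ and has finite rank over $\Z$. The case $j=k$ gives finite generation over $\Z$. Counting ranks in \eqref{eq:PV} gives $\chi(A)=0$.
\end{proof}

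\section{Non-Existence for the Exotic Cuntz Algebras}\label{sec:nonexistence}

Let $n\geq3$ be odd. The algebra $\E_n$ is a real form of $\mathcal O_n$ with $KO_7(\E_n)=\Z_2$; see \cite[Section 3]{bbg}. Its complexification $\mathcal O_n\cong\mathcal O_n\otimes\mathcal O_\infty^{\otimes(k-1)}$ is the algebra of a finitely aligned $k$-graph for every $k$. An obstruction must therefore use the real structure, and we find one in $A_0$.

\begin{lemma}\label{lem:core}
Let $(\Lambda,\gamma)$ be finitely aligned with $\Lambda^0$ finite, and suppose that every vertex emits an edge of every color. Then $KU_1(A_0)=0$, and $N=KU_0(A_0)$ is finitely generated over $R$ and torsion-free over $\Z$. Moreover $\ker(1+\psi)=(1-\psi)N$, and the $R$-modules $KO_q(A_0)$ are as follows.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
q=0&1&2&4&6&3,5,7\\ \hline
N^\psi&N^\psi/(1+\psi)N&N/(1+\psi)N&N/(1-\psi)N&N/N^\psi&0\\ \hline
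\end{array}
\]
\end{lemma}

\begin{proof}
We have $s_\lambda^*P_ns_\lambda=p_{s(\lambda)}P_{n-d(\lambda)}$. By the hypothesis on edges, the ideals generated by the $P_n$ therefore increase with $n$, and their union is dense. Each of them is Morita equivalent to $P_nA_0P_n$, which is the real form of the core of $C^*(\Lambda)$.

By \cite[Section 3]{rsy04}, the core is the closure of a directed union of finite-dimensional algebras, indexed by finite sets $E\subseteq\Lambda$. These are spanned by matrix units
\[ \Theta_{\lambda,\mu}=s_\lambda\Bigl(\prod_{\lambda\nu\in\Pi E,\ d(\nu)\neq0}(p_{s(\lambda)}-s_\nu s_\nu^*)\Bigr)s_\mu^*, \]
where $\lambda$ and $\mu$ have the same degree and source and lie in a finite set $\Pi E$ canonically attached to $E$. Take $E$ to be $\gamma$-invariant. The conjugation then sends $\Theta_{\lambda,\mu}$ to $\Theta_{\gamma\lambda,\gamma\mu}$, so the real form is a sum of matrix algebras over $\R$ and $\C$, with no quaternionic summand.

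Apart from finite generation, all the assertions hold for $\R$ and $\C$, with the isomorphisms induced by the natural maps $c$, $\eta$ and $r\beta^j$. They pass to direct sums, Morita equivalent algebras and direct limits. Finally, each $\Theta_{\lambda,\lambda}$ is an integer combination of projections $s_\mu s_\mu^*$. So the finitely many classes $[p_vP_0]$ generate $N$ over $R$.
\end{proof}

\begin{theorem}\label{thm:exotic}
Let $n\geq3$ be odd, and let $(\Lambda,\gamma)$ be a finitely aligned higher-rank graph with involution. Then $C^*\sr(\Lambda,\gamma)\not\cong\E_n$. If $\Lambda^0$ is finite, the two algebras are not stably isomorphic.
\end{theorem}

\begin{proof}
Since $\E_n$ is unital, it is enough to prove the second statement. Suppose that $\Lambda^0$ is finite and that $A=C^*\sr(\Lambda,\gamma)$ is stably isomorphic to $\E_n$. Then $KU_1(A)=0$ and $KU_0(A)\cong\Z_{n-1}$. On the latter group $\psi=1$, because the unit generates $KU_0(\E_n)$.

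We first arrange the hypothesis of Lemma \ref{lem:core}. Let $H$ be a minimal nonempty hereditary set. Disjoint hereditary sets generate orthogonal ideals, so simplicity forces $\gamma H=H$. The algebra of $H\Lambda$ is a full corner of $C^*(\Lambda)$, so we may replace $\Lambda$ by the strongly connected graph $H\Lambda$. Discard any color that does not occur. Each vertex is now the source of a path containing an edge of any given color. By the factorization property, it emits an edge of that color.

Localize at the maximal ideal $\m=(2,x_1,\dots,x_k)$ of $R$. On modules killed by the $x_i$, this is localization at the prime $2$. All the modules $KU_q(A_j)$ are finitely generated. If $KU_1(A_j)_\m=0$, then \eqref{eq:PV} and Nakayama's lemma show that $KU_1(A_{j-1})_\m=0$, and that $x_j$ is injective on $KU_0(A_{j-1})_\m$ with cokernel $KU_0(A_j)_\m$. Descending from $j=k$, we find that $x_1,\dots,x_k$ is a regular sequence on $N_\m$, and that
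\[ N_\m/(x_1,\dots,x_k)N_\m\cong KU_0(A)\otimes\Z_{(2)}, \]
compatibly with $\psi$. The right side is nonzero, finite and cyclic. Hence $N_\m$ is a cyclic module of depth at least $k$ over the regular local ring $R_\m$, which has dimension $k+1$. By the Auslander--Buchsbaum formula its projective dimension is at most one, so $N_\m\cong R_\m/(f)$ for some $f$. Let $\epsilon\colon R_\m\to\Z_{(2)}$ be reduction modulo the $x_i$. Then $\epsilon(f)\neq0$.

The map $\psi$ acts on $N_\m$ as multiplication by some $u\in R_\m$. Since $R_\m$ has unique factorization, the kernel of $1+\psi$ is $(g)/(f)$, where $g=f/\gcd(f,1+u)$. Lemma \ref{lem:core} now gives $(g)=(f,1-u)$. As $\psi=1$ on $KU_0(A)$, we have $\epsilon(1-u)\in(\epsilon(f))$, and hence $(\epsilon(g))=(\epsilon(f))$. It follows that $f/g$ is a unit. So $1-u\in(f)$, which means that $\psi=1$ on $N_\m$.

By Lemma \ref{lem:core}, $KO_q(A_0)_\m$ is therefore $N_\m$ for $q=0,4$, is $N_\m/2N_\m$ for $q=1,2$, and is zero for the other residues modulo $8$. The homology of $\Z^k$ is Koszul homology with respect to $x_1,\dots,x_k$. Regularity gives $H_p(\Z^k;N_\m)=0$ for $p>0$. Since $N_\m$ is torsion-free, it follows that $H_p(\Z^k;N_\m/2N_\m)=0$ for $p>1$. After localization at $2$, the spectral sequence \eqref{eq:SS} thus vanishes in total degree $7$. This contradicts $KO_7(A)=\Z_2$.
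\end{proof}

\begin{remark}
There are also obstructions at odd primes $p$ which the complexification does not detect. Let $\Lambda$ be finite, and localize at $(p,x_1,\dots,x_k)$. This kills $KO_1(A_0)$. If it kills $KO_0(A)$, then by \eqref{eq:PV} and Nakayama's lemma it kills every $KO_0(A_j)$, and hence every $KO_1(A_j)$. So no finite higher-rank graph with involution has the $KK$-type of $S^{-1}(\mathcal O^\R_{p+1}\otimes\mathcal O^\R_{p+1})$, for which $KO_0=0$ and $KO_1=\Z_p$. Its complexification, however, is $KK$-equivalent to the finite $2$-graph algebra $\mathcal O_{p+1}\otimes\mathcal O_{p+1}$.
\end{remark}

\section{Existence of Finite Graphs with Involution}

For a finite pointed CW complex $Z$ with a cellular involution $\gamma$, put
\[ B(Z)=\{f\in C(Z):f(*)=0,\ f(\gamma z)=\overline{f(z)}\}. \]
We call $Z$ \emph{free} if its base point is the only fixed point. If $\dim Z\leq n$, a \emph{top class} is an element of $KU_0(S^{-n}B(Z))=\widetilde K^n(Z)$ that vanishes on the $(n-1)$-skeleton. By cellular approximation, this notion is invariant under homotopy equivalences between complexes of dimension at most $n$.

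The directed graphs in the next proof are branched versions of the graphs of the odd quantum spheres \cite{hs}. The direct sum decomposition is analogous to the stable splitting of polyhedral products \cite{bbcg}.

\begin{proposition}\label{prop:complex}
Let $Z$ be a finite simplicial complex with a simplicial involution whose only fixed point is a vertex $*$. Suppose that the vertices are invariantly colored by $1,\dots,k$, with no color repeated in a simplex. Let $Z^\circ$ be the set of nonempty simplices other than $\{*\}$, and write $|Z^\circ|=2\nu$.

There are finite $1$-graphs with involution $E_1,\dots,E_k$, with a loop at every vertex, and an invariant convex set $D$ of vertices of $\Pi=E_1\times\dots\times E_k$, such that
\[ C^*\sr(\Pi_D,\gamma)\sim S^{1-k}B(Z)\oplus G. \]
Here $G$ is a sum of $(2^k-1)\nu$ algebras, each equal to $\C$ or $S\C$. The top classes in $\widetilde K^{k-1}(Z)$ correspond to elements of $V(\Pi_D)$.
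\end{proposition}

\begin{proof}
\emph{The graphs.} For each color $i$ we build a rooted tree whose vertices have levels $-k-1,\dots,k+2$. At each level $h\leq0$ there is one vertex $o_h$. At each level $h\geq1$ there is a vertex $(a,h)$ for every vertex $a$ of $Z$ of color $i$. The root is $o_{-k-1}$. The parent of any other $o_h$ is $o_{h-1}$, the parent of $(a,1)$ is $o_0$, and the parent of $(a,h)$ is $(a,h-1)$ for $h>1$. Let $E_i$ have one loop at each vertex and one edge from each child to its parent. Thus parents precede their children in the order $\leq$. The involution of $Z$ acts on $E_i$.

For $x\in\Pi^0$, let $h_i(x)$ be the level of the $i$th coordinate. Let $z(x)$ be the set of those $a$ for which some coordinate of $x$ has the form $(a,h)$. Define
\[ D=\{x\in\Pi^0: z(x)\in Z^\circ,\ \ 0\leq h_i(x)+|z(x)|\leq k+1\text{ for all }i\}. \]
The functions $h_i$ and $z$ are increasing, and $Z^\circ$ is convex under inclusion. So $D$ is convex, and it is clearly invariant.

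\emph{A commutative model.} Recall from \cite{mn09} that an algebra over a finite poset $P$ is a $C^*$-algebra $A$ with a continuous map $\operatorname{Prim}A\to P$, where the open sets of $P$ are the upward closed sets. A convex set $D$ determines a subquotient $A(D)$, which has a filtration with quotients $A(\{x\})$, $x\in D$. A tensor product of type I algebras $A_i$ over posets $P_i$ is an algebra over $\prod P_i$, and its subquotient at $x$ is $\bigotimes A_i(\{x_i\})$. The algebra $C^*(E_i)$ is an algebra over $E_i^0$, and $C^*(\Pi_D)$ is a full corner of $(\bigotimes C^*(E_i))(D)$.

Let $Q=C_0(\TT\setminus\{1\})$. For a surjection $H\to Q$, put
\[ \A_i(H)=\bigoplus_{v\in E_i^0}\bigl\{(q,(y_w)_{w\text{ a child of }v}): q\in Q,\ y_w\in H,\ y_w\mapsto q\bigr\}. \]
This is an algebra over $E_i^0$: in the summand indexed by $v$, we place the quotient $Q$ over $v$, and the $w$th copy of $\ker(H\to Q)$ over $w$. At every vertex except the root, the subquotient is $Q\oplus\ker(H\to Q)$.

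Let $\Toe_0$ be the algebra of Toeplitz operators, plus compacts, with symbol in $Q$. If $\ell$ is the loop at $v$, then $s_\ell$ is an isometry in $p_vC^*(E_i)p_v$. Its defect projection is the sum of the range projections $q_w$ of the edges from the children $w$ of $v$. The algebra generated by $s_\ell$ and the $q_w$ is the fibered product, over $C(\TT)$, of one Toeplitz algebra for each child. The corners for different $v$ are orthogonal, so we obtain an inclusion $\A_i(\Toe_0)\to C^*(E_i)$ over $E_i^0$. At a vertex $w$ other than the root, the subquotient of $C^*(E_i)$ has a full corner $C(\TT)$ generated by the loop at $w$. The summand $Q$ maps onto its $K_1$-group, and the summand $\K$ maps onto its $K_0$-group, since $q_w$ is equivalent to $p_w$. So the inclusion is a $K$-isomorphism at $w$.

Let $CQ=C_0([0,\infty),Q)$, and let $H'$ consist of the pairs $(y,f)$ in $\Toe_0\oplus C([0,\infty],Q)$ for which $f(\infty)$ is the symbol of $y$. Both map onto $Q$ by evaluation at $0$. The homomorphisms $\Toe_0\to H'\leftarrow CQ$, given by constant paths and by $f\mapsto(0,f)$, commute with the maps to $Q$. All three algebras have zero $K$-theory, so these homomorphisms are $K$-isomorphisms on the kernels. Thus the maps
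\begin{equation}\label{eq:zigzag}
C^*(E_i)\longleftarrow\A_i(\Toe_0)\longrightarrow\A_i(H')\longleftarrow\A_i(CQ)
\end{equation}
are $K$-isomorphisms at every vertex except the root. They respect conjugations, where we use the conjugation that fixes the unilateral shift and let $\gamma$ permute the indices. The real form of $Q$ is $KK$-equivalent to $S^{-1}\R$.

We have $\A_i(CQ)=C_0(X_i)\otimes Q$. Here $X_i$ is a disjoint union of stars, one for each $v\in E_i^0$. The center of this star lies over $v$, and it has an open ray lying over each child of $v$. Let $X_D\subseteq\prod X_i$ be the set of points over $D$. Tensor the diagrams \eqref{eq:zigzag} and pass to the subquotients over $D$. No coordinate of a point of $D$ is a root, so the K\"unneth theorem, the five lemma and (K1) give
\[ C^*\sr(\Pi_D,\gamma)\sim S^{-k}B(X_D^+), \]
where $+$ denotes one-point compactification.

\emph{The main summand.} Write $X_D=\bigsqcup_{\alpha\in\Z^k}X_\alpha$, where $X_\alpha$ consists of the points whose $i$th coordinate lies in a star with center at level $\alpha_i$, for each $i$. The product of the stars centered at level $0$ is the open cone on the join of the color classes of $Z$. The inequalities defining $D$ hold throughout this product. Hence $X_0\cong(0,\infty)\times(Z\setminus\{*\})$, and $X_0$ contributes $S^{1-k}B(Z)$.

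The top classes are generated by the open $(k-1)$-simplices of $Z$. Such a simplex corresponds to a point $x\in D$ with all levels equal to $1$. In the summand $\alpha=0$, this point gives the ideal $\ker(H\to Q)^{\otimes k}$, for each of our three algebras $H$. For $H=CQ$ the ideal corresponds to the open simplex. For $H=\Toe_0$ it is $\K^{\otimes k}$, and its minimal projections have class $[p_x]$. This proves the assertion about top classes.

\emph{The other summands.} Filter $X_\alpha$ by the value $j$ of $|z(x)|$. The $j$th stratum is a topological disjoint union of pieces $X_{\alpha,z}$, indexed by the simplices $z\in Z^\circ$ with $j$ vertices. The points $x\in D$ with $z(x)=z$ form a box. Its $i$th side runs along one branch through the levels $1,\dots,k+1-j$ if $z$ has a vertex of color $i$, and through the levels $-j,\dots,0$ otherwise.

The part of $X_i$ over a side with levels $l,\dots,l'$ consists of an open ray in a star of level $l-1$, a point in a star of level $l'$, and a closed ray at each level in between. Closed rays have zero $K$-theory. So $X_{\alpha,z}$ has nonzero $K$-theory exactly when, for every $i$,
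\[ \alpha_i\in\begin{cases}\{0,\ k+1-j\}&\text{if $z$ has a vertex of color $i$},\\ \{0,\ -j-1\}&\text{otherwise}.\end{cases} \]
In that case $X_{\alpha,z}$ is an open cell. Each $z$ therefore contributes to exactly $2^k-1$ nonzero values of $\alpha$.

If $\alpha\neq0$, then any nonzero coordinate of $\alpha$ determines $j$, because $-j-1<0<k+1-j$. So at most one stratum of $X_\alpha$ has nonzero $K$-theory. It follows that $K^*(X_\alpha)$ has a basis indexed by simplices, which $\psi$ permutes freely up to sign. By Lemma \ref{lem:negligible}(1), the summands with $\alpha\neq0$ are negligible. Their total complex rank is $2\nu(2^k-1)$, as required.
\end{proof}

The algebra $C^*(\Pi_D)$ is of type I. Edges cannot simply be added to make it simple, since they must satisfy the factorization property. Instead we place $\Pi_D$ inside a strongly connected graph with zero $K$-theory, and then double it there. That such a doubling contributes the $K$-theory of the doubled part is the principle behind Putnam's excision theorem for factor groupoids \cite{putnam}; see also \cite{matui}. We give a direct proof in our setting.

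\begin{proposition}\label{prop:connect}
Let $E_1,\dots,E_k$ be finite $1$-graphs with involution and with a loop at every vertex. Let $D$ be a nonempty invariant convex set of vertices of $\Pi=E_1\times\dots\times E_k$. There is a strongly connected finite $k$-graph with involution $(\Lambda,\gamma)$ such that:
\begin{enumerate}
\item $C^*\sr(\Lambda,\gamma)$ is a real Kirchberg algebra;
\item every vertex of $\Lambda$ emits at least two edges of color $1$;
\item there is a $KK$-equivalence $C^*\sr(\Lambda,\gamma)\sim C^*\sr(\Pi_D,\gamma)$ taking $V(\Lambda)$ onto $V(\Pi_D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{An ambient graph.} Enlarge $E_i$ to a weighted graph $E_i'$ as follows. The old edges have weight $0$. For each ordered pair of old vertices, equal or not, add an edge of weight $3$. For each old vertex $v$, add a new vertex $v'$, a loop of weight $0$ at $v'$, and edges of weight $3$ in both directions between $v$ and $v'$. The graph $E_i'$ is strongly connected, and the involution extends to it.

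Let $\Pi'=\prod E_i'$, and let $w\colon\Pi'\to\N$ be the total weight. Write $D=U\setminus U'$ as in Section \ref{sec:graphs}. Put $\phi=1_U+1_{U'}$ on $\Pi^0$, and $\phi=0$ on the other vertices of $\Pi'$. Define an additive function
\[ b(\lambda)=w(\lambda)+\phi(s(\lambda))-\phi(r(\lambda)). \]
An edge of weight $3$ has $b\geq1$. An edge of weight $0$ either lies in $\Pi$, where $\phi$ is increasing, or has $\phi=0$ at both ends. So $b\geq0$. Since $D=\phi^{-1}(1)$, the paths with $b=0$ and an end in $D$ are exactly the paths of $\Pi_D$.

Let $F$ be the directed graph on the vertices $1,2$ whose adjacency matrix, also denoted $F$, is $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Put
\[ \Omega=\{(\lambda,\mu):\lambda\in\Pi',\ \mu\text{ a path in $F$ of length }b(\lambda)\}. \]
With coordinatewise composition and degree $d(\lambda)$, this is a finite $k$-graph. Its first adjacency matrix $M_1$ has blocks
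\[ M_1(x,y)=F^{-\phi(x)}\Bigl(\sum_{e\in x(\Pi')^{e_1}y}F^{w(e)}\Bigr)F^{\phi(y)} . \]
Now $F\in GL_2(\Z)$. Separating the old and new vertices of $E_1'$, we see that $M_1-1$ is conjugate over $\Z$ to a direct sum of matrices
\[ \begin{pmatrix}*&1\otimes F^3\\1\otimes F^3&0\end{pmatrix}. \]
These are invertible, so $x_1$ is invertible on $N(\Omega)$.

\emph{Doubling.} Let $\bar D=D\times\{1\}\subseteq\Omega^0$, and let $J$ be $\{1,2\}$ or $\{0,1,2\}$. Put $J_v=J$ for $v\in\bar D$, and let $J_v$ be a singleton for the other vertices $v$. For $\omega=(\lambda,\mu)\in\Omega$ we define a map $J_\omega\colon J_{s(\omega)}\to J_{r(\omega)}$. There is no choice unless $r(\omega)\in\bar D$. In that case, if $b(\lambda)=0$, then $s(\omega)\in\bar D$ and we take the identity. If $b(\lambda)>0$, we write $\mu=\mu_1\mu_2\cdots$ as a product of edges and take the constant map with value $s(\mu_1)\in\{1,2\}$. In each case $J_{\omega\omega'}=J_\omega J_{\omega'}$. Therefore
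\[ \Omega_J=\{(\omega,a):a\in J_{s(\omega)}\},\qquad s(\omega,a)=(s(\omega),a),\quad r(\omega,a)=(r(\omega),J_\omega a), \]
is a $k$-graph. It is finite, because the loops of $\Pi_D$ ensure that the vertices over $\bar D$ receive edges of every color. The involution acts through the coordinate $\lambda$. Put $\Lambda=\Omega_{\{1,2\}}$ and $\Gamma=\Omega_{\{0,1,2\}}$.

Any two vertices of $\Pi'$ are joined by a path with $b\geq2$. For a path $\mu$ in $F$ of any given length at least $2$, the vertices $r(\mu)$, $s(\mu_1)$ and $s(\mu)$ can be chosen independently. So $\Lambda$ is strongly connected. A product of infinite paths in the $E_i'$ that are not eventually periodic is an aperiodic infinite path in $\Pi'$. Every finite path of $\Pi'$ lifts to $\Lambda$, so by compactness this infinite path lifts too, and any lift is aperiodic. A vertex over $\bar D$ has a loop of color $1$ with $b=0$, and it also receives an edge of color $1$ with $b>0$. This proves (1). Every vertex of $E_1'$ emits at least two edges, and edges of $\Pi'$ lift with any prescribed source. This proves (2).

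\emph{The $KK$-equivalence.} The vertices of $\Gamma$ with label $0$ form a saturated hereditary set, and the paths with range in this set form a copy of $\Pi_D$. By \cite[Theorem 5.2]{rsy03} we obtain an extension
\[ 0\to I\to C^*(\Gamma)\to C^*(\Lambda)\to0, \]
in which $C^*(\Pi_D)$ is a full corner of $I$. For $j=1,2$, let $\kappa_j\colon\{0,1,2\}\to\{1,2\}$ be the retraction with $\kappa_j(0)=j$, and let $\kappa_j$ be the identity on singletons. These maps commute with the $J_\omega$. Hence the elements
\[ \pi_j(s_{(\omega,a)})=\sum_{\kappa_j(a')=a}s_{(\omega,a')} \]
form a Cuntz--Krieger $\Lambda$-family in $C^*(\Gamma)$. The resulting homomorphisms $\pi_1$ and $\pi_2$ split the extension, and they commute with the conjugations and the gauge actions. Their difference defines a class
\[ \xi\in KK\bigl(C^*\sr(\Lambda,\gamma),C^*\sr(\Pi_D,\gamma)\bigr), \]
together with compatible maps between the sequences \eqref{eq:PV} for the two graphs.

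For $v=(x,1)\in\bar D$, this difference sends the class of the vertex $(v,1)$ to $[p_x]$, and the class of $(v,2)$ to $-[p_x]$. It kills the other vertex classes. The corresponding map $\Z\Lambda^0\to\Z D$ is onto. Its kernel has as a basis the sums over the fibers of $\Lambda^0\to\Omega^0$, and the $t_i$ act on these sums as they do on $\Z\Omega^0$. Inverting the $t_i$ gives an exact sequence
\[ 0\to N(\Omega)\to N(\Lambda)\to N(\Pi_D)\to0. \]
Since $x_1$ is invertible on $N(\Omega)$, the last map induces isomorphisms on the kernel and cokernel of $x_1$. By \eqref{eq:PV}, it induces an isomorphism on $KU_*$ for $j=1$, and then for every $j\leq k$ by the five lemma. So $\xi$ is a $KK$-equivalence by (K1), and its effect on vertices proves (3).
\end{proof}

\begin{lemma}\label{lem:unit}
Let $(\Lambda,\gamma)$ be a finite $k$-graph with involution in which every vertex emits at least two edges of color $1$, and let $u\in r(V(\Lambda))$. There is a finite $k$-graph with involution whose real algebra contains $C^*\sr(\Lambda,\gamma)$ as a full corner and has a unit of class $u$.
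\end{lemma}

\begin{proof}
For an orbit $O$ of $\gamma$ on $\Lambda^0$, put $p_O=\sum_{v\in O}p_v$. If $v\in O$, then $r[p_v]$ is $[p_O]$ or $2[p_O]$. So $u$ and $[1]$ lie in the subgroup of $KO_0$ generated by the $[p_O]$.

The relation $1=\sum_{e\in\Lambda^{e_1}}s_es_e^*$ gives $[1]=\sum_Om_O[p_O]$, where $m_O=|\Lambda^{e_1}v|$ for $v\in O$. To see this for a free orbit, use the real partial isometries $s_e+s_{\gamma e}$, $e\in\Lambda^{e_1}v$. For a fixed vertex $v$, use a conjugation-fixed orthonormal basis of the span of the $s_e$, $e\in\Lambda^{e_1}v$. Thus $\sum_O(m_O-1)[p_O]=0$ with every coefficient positive. We may therefore write $u=[1]+\sum_On_O[p_O]$ with all $n_O\geq0$.

Put $n_v=n_O$ for $v\in O$. Let $\Lambda'$ have vertices $(j,v)$, $0\leq j\leq n_v$. Its paths of nonzero degree are the pairs $(j,\lambda)$ with $d(\lambda)\neq0$ and $0\leq j\leq n_{r(\lambda)}$. Such a path has range $(j,r(\lambda))$ and source $(0,s(\lambda))$, and $(j,\lambda)(0,\mu)=(j,\lambda\mu)$. This is a finite $k$-graph with involution, containing $\Lambda$ as the hereditary part $j=0$. The real partial isometry $\sum_{e\in O\Lambda^{e_1}}s_{(j,e)}s_{(0,e)}^*$ makes the $j$th copy of $p_O$ equivalent to $p_O$. So the corner is full, and the unit has class $u$.
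\end{proof}

\begin{theorem}\label{thm:circles}
There is an integer $k_0$ with the following property. Let $k\geq k_0$, and let $M\in\F$ have $\chi(M)=0$. For all sufficiently large $N$ there is a strongly connected finite $k$-graph with involution $(\Lambda,\gamma)$, satisfying {\rm(1)} and {\rm(2)} of Proposition \ref{prop:connect}, with
\[ C^*\sr(\Lambda,\gamma)\sim M\oplus C(\TT)^{\oplus N}. \]
The equivalence can be chosen so that $KU_0(M)\subseteq V(\Lambda)$.
\end{theorem}

\begin{proof}
Let $k_0=n_0+1$, with $n_0$ as in Proposition \ref{prop:free}, and apply that proposition with $n=k-1$. We may take the resulting free complex $Z$ to be simplicial. Indeed, each orbit of cells can be attached by making one attaching map simplicial, adding its simplicial mapping cone, and adding a second copy by symmetry. This preserves freeness and the bound on the dimension. Pass to the barycentric subdivision, and color each vertex by the number of vertices of the simplex that it represents. At most $k$ colors are used.

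Consider two ways of enlarging $Z$. The first adds two isolated vertices of the same color, exchanged by the involution. This adds one negligible summand to $B(Z)$ and increases $\nu$ by $1$, so it adds $2^k$ negligible summands in Proposition \ref{prop:complex}. The second adds two edges, exchanged by the involution, which join $*$ to two new vertices of another color. This leaves the homotopy type unchanged and increases $\nu$ by $2$, so it adds $2(2^k-1)$ negligible summands. Both operations are wedge sums, so $KU_0(M)$ still consists of top classes.

After one such enlargement we may assume $\nu>0$. Propositions \ref{prop:complex} and \ref{prop:connect} then give a graph $\Lambda$ with $C^*\sr(\Lambda,\gamma)\sim M\oplus G$, where $G$ is negligible and $KU_0(M)\subseteq V(\Lambda)$. By Proposition \ref{prop:necessary}, $\chi(G)=0$. Hence $G\sim C(\TT)^{\oplus N}$ for some $N$. Further enlargements increase $N$ by $2^{k-1}$ or by $2^k-1$. These numbers are coprime, so every sufficiently large $N$ occurs.
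\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq k_0$ and $\tau\geq1$. There is an integer $\rho$ such that the following are equivalent for every unital real Kirchberg algebra $A$ with $\tau(A)\leq\tau$ and $\rank KU_0(A)\geq\rho$.
\begin{enumerate}
\item $KU_0(A)$ and $KU_1(A)$ are finitely generated of equal rank.
\item $A$ is stably isomorphic to the real algebra of a finite higher-rank graph with involution.
\item $M_2(A)$ is isomorphic to the real algebra of a finite $k$-graph with involution.
\end{enumerate}
If $\eta[1_A]=0$, then $M_2(A)$ may be replaced by $A$ in {\rm(3)}. The real Kirchberg algebras that satisfy {\rm(1)} and have $\tau(A)\leq\tau$ and $\rank KU_0(A)<\rho$ form finitely many stable isomorphism classes.
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{prop:necessary}. For any choice of $\rho$, the last assertion follows from Lemma \ref{lem:negligible}(2) and (K4). Since $\eta[1_{M_2(A)}]=2\eta[1_A]=0$, it remains to realize $A$ when (1) holds and $\eta[1_A]=0$.

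By Lemma \ref{lem:negligible}(2), $A\sim A'\oplus\C^{\oplus a}\oplus(S\C)^{\oplus b}$, where $A'$ belongs to a finite set depending only on $\tau$. The equation $\chi(A)=0$ determines $a-b$ from $A'$. Hence
\[ A\sim M'\oplus C(\TT)^{\oplus(N+1)}, \]
where $\chi(M')=0$ and $M'$ again belongs to a finite set depending only on $\tau$. By taking $\rho$ large we make $N$ as large as we like. In particular, we can ensure that Theorem \ref{thm:circles} applies to $N$ and to each of the finitely many algebras $M=M'\oplus C(\TT)$.

The group $GL_{N+1}(\Z)$ acts by $KK$-automorphisms on $C(\TT)^{\oplus(N+1)}$, whose $KO_0$-group is $\Z^{N+1}$. Use it to move the component of $[1_A]$ in this group into the first coordinate. Then $A\sim M\oplus C(\TT)^{\oplus N}$, with $[1_A]$ corresponding to an element $u\in KO_0(M)$. As $\eta u=0$, the sequence \eqref{eq:LES} shows that $u\in r(KU_0(M))$.

Theorem \ref{thm:circles} now gives a finite $k$-graph with involution $\Lambda$ whose algebra is a real Kirchberg algebra $KK$-equivalent to $A$, with $u\in r(V(\Lambda))$. By Lemma \ref{lem:unit}, we may change the graph so that the unit has class $u$. The resulting algebra is isomorphic to $A$ by (K4).
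\end{proof}

\section{Appendix -- free complexes of bounded dimension}

All complexes in this section are finite pointed $C_2$-CW complexes, and maps are equivariant and cellular. Let $S^{a,b}$ be the one-point compactification of $\R^a\oplus\R^b$ with the involution $(1,-1)$. Let $O^d=S^d\vee S^d$, with the two spheres exchanged. Then $B(O^d)=S^d\C$, and Real Bott periodicity gives $B(S^{a,b}\wedge Y)\sim S^{a-b}B(Y)$. If $Z$ is the mapping cone of $f\colon W\to Y$, there is an exact triangle
\[ B(\Sigma W)\to B(Z)\to B(Y)\xrightarrow{B(f)}B(W). \]

Our first task is to remove fixed points. The method is suggested by Thomason's theorem on dense subcategories \cite{thomason}, which implies that every finite spectrum of even Euler characteristic can be built from suspensions of $\C P^2$. We prove the case that we need directly.

\begin{lemma}\label{lem:fixed}
Suppose that the fixed set of $Y$ is a point or a wedge of two spheres. For all sufficiently large $m$ there are a free complex $Y'$ with $\dim Y'\leq\dim Y+2m$, and a map $S^{m,m}\wedge Y\to Y'$, such that the induced class $B(Y')\to B(Y)$ is a split epimorphism with negligible kernel.
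\end{lemma}

\begin{proof}
It is enough to find one $m$, since we can then smash with $S^{1,1}$. We may assume that the fixed set is $S^a\vee S^b$.

Consider the class of finite spectra obtained from shifts of $\C P^2$ by iterated cones. It contains the cone of the stable Hopf map $\eta$. By the octahedral axiom it contains the cones of all positive powers of $\eta$. Since $\eta^4=0$ in the stable stems, it contains $S^p\vee S^q$ whenever $q\geq p+5$. For large $q$, the cone of $0\vee\mathrm{id}\colon S^{b-1}\vee S^q\to S^a\vee S^q$ is $S^a\vee S^b$, which therefore also belongs to the class. So there is a finite sequence of spectra
\[ S^a\vee S^b=\Phi_0\to\Phi_1\to\dots\to\Phi_l=0, \]
in which $\Phi_{i+1}$ is the cone of a map from a shift of $\C P^2$ to $\Phi_i$.

Put $Y_0=Y$, and suppose that the fixed set of $Y_i$ is stably a suspension of $\Phi_i$. For large $m\geq3$, the next stable map is represented by a map $W\to\Sigma^mY_i^{C_2}$, where $W$ is a suspension of $\C P^2$ with the trivial involution. Let $Y_{i+1}$ be the cone of the composite
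\[ W\to\Sigma^mY_i^{C_2}\subseteq S^{m,0}\wedge Y_i\subseteq S^{m,m}\wedge Y_i . \]
Its fixed set is stably a suspension of $\Phi_{i+1}$. As $\dim W-m$ does not depend on $m$, we can also arrange that $\dim Y_{i+1}\leq\dim Y_i+2m$.

The inclusion $S^{0,0}\subseteq S^{0,3}$ induces an element of $KO_3(\R)=0$. So the composite above induces zero in $KK$, and $B(Y_{i+1})\to B(Y_i)$ is a split epimorphism with kernel $B(\Sigma W)$. This kernel is negligible by Lemma \ref{lem:negligible}(1), because the reduced classes of the Hopf line bundle and its conjugate form a basis of $\widetilde K^0(\C P^2)$. (This is Wood's theorem.)

The fixed set of $Y_l$ is acyclic. Collapsing it gives a free complex $Y'$, and the quotient map induces a $KK$-equivalence by (K1).
\end{proof}

\begin{proposition}\label{prop:free}
There is an integer $n_0$ with the following property. Let $n\geq n_0$, and let $M\in\F$ have $\chi(M)$ even. Then there are a free complex $Z$ of dimension at most $n$, a negligible algebra $G$, and a $KK$-equivalence $S^{-n}B(Z)\sim M\oplus G$ under which $KU_0(M)$ consists of top classes.
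\end{proposition}

\begin{proof}
We begin with a finite list of complexes of dimension at most $9$. Each of them is nonequivariantly homotopy equivalent to a wedge of spheres of dimensions $8$ and $9$.
\begin{enumerate}
\item[(a)] $O^8$ and $O^9$. These represent $\C$ and $S\C$.
\item[(b)] $S^{a,b}$, with $1\leq a\leq4$ and $a+b\in\{8,9\}$. These represent all eight suspensions of $\R$.
\item[(c)] $S^{a,8-a}\wedge\TT_+$, with $1\leq a\leq4$ and the antipodal involution on $\TT$. These represent the even suspensions of $T$.
\item[(d)] For $2\leq a\leq5$ and $b=8-a$, the cone of the composite
\[ f\colon S^{a,b}\to S^{a,b}/S^{a,b-1}=O^8\to S^{a-1,b+1}, \]
where the second map is a homeomorphism on each sphere.
\end{enumerate}
In (d), both maps induce generators of the relevant $KK$-groups, by (K3). So, up to sign and Bott periodicity, $B(f)$ is $r\beta c=\eta^2\in KO_2(\R)$. This class is torsion, so the underlying degree of $f$ is zero, and the cone is nonequivariantly $S^8\vee S^9$. Comparison with the triangle $S^{-2}\R\xrightarrow{\eta^2}\R\to T$ of \cite{kunneth} shows that the cone represents $S^{a-b+1}T$. Thus (d) supplies the odd suspensions of $T$.

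The fixed set is a point in (a) and (c), a sphere in (b), and $S^{a-1}\vee S^{a+1}$ in (d). Call a complex a \emph{block} if it is of type (a), (c) or (d), or is a wedge of two complexes of type (b). There are finitely many blocks. Choose one $m$ for which Lemma \ref{lem:fixed} holds for all of them, and put $n_0=2m+10$. It suffices to treat $n=n_0$, since larger $n$ are obtained by suspending $Z$.

Put $M'=S^nM$. By (K3), there are a wedge $W$ of copies of $O^8$ and $O^9$, and a class $B(\Sigma W)\to M'$ that is surjective on $KU_*$. Complete it to a triangle
\begin{equation}\label{eq:triangle}
B(\Sigma W)\to M'\to P\xrightarrow{\delta}B(W).
\end{equation}
Then $\delta$ is injective on $KU_*$, so $KU_*(P)$ is torsion-free. By (K2) we may take $P=B(Y)$, where $Y$ is a wedge of complexes from our list. Only type (b) has odd $\chi$, and $\chi(P)$ is even. So $Y$ is a wedge of blocks.

For $d=8,9$, equivariant maps $O^d\to Y$ correspond to ordinary maps $S^d\to Y$. By (K3) and the complex UCT,
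\[ KK(B(Y),B(O^d))\cong\operatorname{Hom}(\widetilde K^d(Y),\Z). \]
Since $Y$ is nonequivariantly a wedge of $8$-spheres and $9$-spheres, every such homomorphism comes from $\pi_d(Y)$. Hence $\delta=B(g)$ for a map $g\colon W\to Y$.

Apply Lemma \ref{lem:fixed} to each block, obtaining a map $S^{m,m}\wedge Y\to Y'$. Let $Z$ be the cone of
\[ S^{m,m}\wedge W\xrightarrow{1\wedge g}S^{m,m}\wedge Y\to Y'. \]
Then $Z$ is free and $\dim Z\leq2m+10=n$. The composite induces $(\delta,0)\colon B(Y)\oplus G'\to B(W)$, where $G'$ is negligible. So the triangle of $Z$ is isomorphic to the direct sum of \eqref{eq:triangle} and the trivial triangle on $G'$. In particular, $B(Z)\sim M'\oplus G'$.

Under this equivalence, $KU_0(M)$ is the image of $\widetilde K^n(\Sigma S^{m,m}\wedge W)$ in $\widetilde K^n(Z)$. The space $\Sigma S^{m,m}\wedge W$ is a wedge of spheres of dimensions $n-1$ and $n$, and only the $n$-spheres contribute to $\widetilde K^n$. A class pulled back from an $n$-sphere vanishes on the $(n-1)$-skeleton. So $KU_0(M)$ consists of top classes.
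\end{proof}

\end{document}
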